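\documentclass[11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tV}{\widetilde V}

\title{Volume estimates and boundedness\\ of smooth threefolds in $\PP^6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smooth threefolds $X\subset\PP^6$ not of general type are conjectured to have bounded degree, in analogy with the theorem of Ellingsrud and Peskine on surfaces in $\PP^4$.
We prove this for the threefolds covered by rational or elliptic curves of degree at most any fixed number.
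It follows that (1) for every $\eps>0$, the class $K_X+\eps H$ is big outside finitely many families, and (2) the threefolds in $\PP^6$ not of log-general type, among them all scrolls and conic bundles, form finitely many families.
The conjecture in full generality is not proved.
\end{abstract}

\tableofcontents

\section{Introduction}

All varieties are complex and projective.
Let $X\subset\PP^6$ be a smooth irreducible threefold with hyperplane class $H$, degree $d$ and normal bundle $N$.
Every smooth threefold embeds in $\PP^7$, so $\PP^6$ is the largest ambient space in which an embedding can restrict the geometry of $X$.

\vspace{1mm}
\noindent{\bf The boundedness problem.}
Ellingsrud and Peskine \cite{EP} proved that the smooth surfaces in $\PP^4$ not of general type form finitely many families.
The same is conjectured for $n$-folds in $\PP^r$ whenever $r\le2n$; see \cite{IT,AT}.
Schneider \cite{Sch} proved it for $r\le2n-2$, and Braun, Ottaviani, Schneider and Schreyer \cite{BOSS} for threefolds in $\PP^5$.
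In $\PP^6$, Ionescu and Toma \cite{IT} bounded the Fano threefolds.
Sabatino \cite{Sa} bounded the threefolds with a smooth ruled hyperplane section which lie on no fourfold of degree at most $15$.
Aprodu and Toma \cite{AT} bounded the rationally connected threefolds which lie on no fourfold of degree at most $34$ and whose hyperplane section has $K^2\le9$.
For a rationally connected $X$, the last condition holds if $X$ is covered by lines or $|K_X+H|=\emptyset$.

\vspace{1mm}
\noindent{\bf Main results.}
We make no assumption on the cohomology of $X$, on its hyperplane section, or on the varieties containing it.

\begin{theorem}\label{thm:main}
Fix an integer $e_0$.
The smooth threefolds $X\subset\PP^6$ whose general point lies on an irreducible curve $C\subset X$ with $\deg C\le e_0$ and $K_X\cdot C\le0$ have bounded degree.
Hence they form finitely many families.
\end{theorem}

The condition $K_X\cdot C\le0$ holds for every covering family of curves of geometric genus at most $1$.

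\begin{corollary}\label{cor:main}
For every $\eps>0$ there is a number $d(\eps)$ such that $K_X+\eps H$ is big for every smooth threefold $X\subset\PP^6$ of degree $d>d(\eps)$.
\end{corollary}

For $\eps=1$, this bounds the threefolds not of log-general type.
They include those with a smooth ruled hyperplane section, and those fibred in lines or conics over an arbitrary surface.
The conjecture itself is the case $\eps=0$.
We do not reach it, because we have no bound for the degree of the covering curves.
The bounds we obtain are not explicit.

\vspace{1mm}
\noindent{\bf The first jet bundle.}
If $X$ is not of general type, the Morse inequality on the projectivized jet bundle gives (Proposition~\ref{prop:jet})
\[
 d^2\le7\,c_2(N)H .
\]
This use of the Morse inequality is due to Kanazawa \cite[Section~5.2]{Ka}, who treats threefolds with $K_X=0$; we combine it with a theorem of Campana and P\u aun.
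The inequality puts $X$ on a hypersurface $V$ of bounded degree $s$, whose singularities we cannot control.

\vspace{1mm}
\noindent{\bf Volume estimates.}
Under the hypothesis of Theorem~\ref{thm:main}, the normal bundle of $X$ in $V$ agrees, up to bounded modifications, with a rank $2$ bundle $F$ pulled back from the surface which parametrizes the curves.
Put $z=c_2(F)H$.
The self-intersection formula gives $d^2\le(1+o(1))sz$.
On the other hand, we filter the forms on $V$ by their order of vanishing along $X$, as in the algebraization theorems of Hartshorne \cite{Ha} and Bost \cite{Bo}.
This bounds $s$ by a number $\Phi(H)$ which counts sections of the twists of the bundles $\Sym^jF^*$.
Most of the paper is devoted to the inequalities (Theorems~\ref{thm:surface} and~\ref{thm:threefold})
\[
 \Phi(L)\le\frac53\,\frac{\operatorname{vol}(L)^2}{c_2(F)}\quad\text{on surfaces},\qquad
 \Phi(H)\le0.9995\,\frac{d^2}{z}\quad\text{on fibred threefolds}.
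\]
Since the last constant is less than $1$, we obtain a contradiction for large $d$.

\section{The first jet bundle and the equations of $X$}

In this section we show that a threefold of large degree which is not of general type has the equations of a complete intersection of type $(1,\sqrt d,\sqrt d)$, as far as their orders of magnitude are concerned.

\subsection{Notation and conventions}

Pull-backs are omitted from the notation.
A model of a variety is a smooth variety with a birational morphism onto it.
For real divisor classes, $L\le L'$ means that $L'-L$ is pseudoeffective.
On a smooth $n$-fold, $v(L)$ is the volume of $L$.
For $L$ big and $D$ a prime divisor, we put $v_D(L)=\langle L^{n-1}\rangle\cdot D$, where $\langle L^{n-1}\rangle$ is the positive intersection product, and we write $\partial_D$ for the derivative in the direction $D$.
We use the following facts from \cite{BFJ,ELMNP,Laz}.
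\begin{enumerate}
\item[(V1)] The function $v$ is $C^1$ on the big cone, with differential $n\langle L^{n-1}\rangle$.
The number $v_D(L)$ is zero if $D\subset\mathbf B_+(L)$, and otherwise it is positive and equal to the restricted volume.
The function $v_D^{1/(n-1)}$ is concave on the convex cone where it is positive.
Volumes and restricted volumes admit Fujita approximations.
\item[(V2)] (Morse inequality.) For nef classes $P,Q$, we have $v(P-Q)\ge P^n-nP^{n-1}Q$.
Hence, for $L$ big, $L-tQ$ is big when $nt\langle L^{n-1}\rangle Q<v(L)$.
\item[(V3)] For $L$ pseudoeffective and $P$ nef and big, $v(L)\le(LP^{n-1})^n/(P^n)^{n-1}$.
\end{enumerate}

We will argue with a sequence of threefolds $X$ such that $d\to\infty$, passing to subsequences freely.
The symbols $O$, $o$, $\lesssim$ and $\gtrsim$ refer to this sequence.
A variety, morphism, line bundle or divisor attached to $X$ is called bounded if it ranges in a family of finite type.
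By Noetherian induction, resolution of singularities, generic smoothness, Serre's theorems and Kodaira's lemma produce bounded data from bounded data.

\subsection{Normal bundles and equations}

Let $Z$ be an irreducible subvariety of a product of projective spaces.
On a model resolving its Gauss map, the normal bundle of the smooth locus extends to a quotient $N_Z$ of the ambient tangent bundle.
It is globally generated.

\begin{lemma}\label{lem:chern}
\textup{(1)} Let $E,E'$ be globally generated bundles on a smooth $n$-fold.
Suppose that there is a generically injective map $E\to E'$, or a surjection $E'\to E$ whose kernel is generically generated by global sections.
Then $c_i(E)L^{n-i}\le c_i(E')L^{n-i}$ for every nef class $L$.

\textup{(2)} Let $W\subset\PP^r$ be irreducible of codimension $2$, and $D\subset W$ an irreducible surface meeting the smooth locus of $W$.
Then $c_2(N_W|_D)\le\deg W\deg D$.
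\end{lemma}

\begin{proof}
(1) By Bertini's theorem we may assume $i=n\le\operatorname{rk}E$.
Then $\operatorname{rk}E-n+1$ general sections become dependent transversally at $c_n(E)$ points, which lie in any prescribed dense open set.
Map or lift these sections to $E'$, and add sections spanning a complement of $E$, or the kernel, at those points.
The points are transversal degeneracy points of the new collection, and they persist under a general small perturbation.

(2) A general vector field $u$ on $\PP^r$ induces a section of $N_W|_D$ with $c_2(N_W|_D)$ simple zeros, at smooth points of $D$ and $W$.
For small $t\ne0$, each zero deforms to an isolated point of $\exp(tu)D\cap W$.
Now apply B\'ezout's inequality.
\end{proof}

\begin{lemma}\label{lem:equations}
Let $Z\subset\PP^r$ be irreducible of codimension $k$.
There are forms $f_1,\dots,f_k$ of degrees $\delta_1\le\dots\le\delta_k$ which vanish on $Z$, have independent differentials at its general point, and satisfy $\delta_1\cdots\delta_k\lesssim\deg Z$, with a constant depending only on $r$.
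\end{lemma}

\begin{proof}
Refining a result of Chardin and Philippon, Walsh \cite[Theorem~1.3]{W} shows that $Z$ is a component of the zero set of $k$ forms of degrees $\delta'_1\le\dots\le\delta'_k$ with $\prod\delta'_i\lesssim\deg Z$.
It suffices to find, for each $i$, forms of degree $\lesssim\delta'_i$ vanishing on $Z$ whose differentials have generic rank at least $i$ on $Z$.

Let $\mathfrak a$ be the ideal of the first $i$ forms, and $W\supset Z$ a component of its zero set, so that $\operatorname{codim}W\ge i$.
If $\lambda\le r$ is the log canonical threshold of $\mathfrak a$ at the generic point of $W$, then the multiplier ideal $\mathcal J(\mathfrak a^\lambda)$ equals $\mathcal I_W$ at that point.
It is generated in degree $r\delta'_i+1$ by Nadel vanishing and Castelnuovo--Mumford regularity.
If the generators do not have rank at least $i$ on $Z$, their $i\times i$ Jacobian minors vanish on $Z$ but not all on $W$.
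If this happens for every $W$, we add these minors to $\mathfrak a$, which lowers the dimension of its zero set along $Z$, and repeat.
The process succeeds after at most $r$ steps, at the latest when $W=Z$.
\end{proof}

\begin{corollary}\label{cor:hull}
Let $Z\subset\PP^a\times\PP^b$ be a sequence of irreducible $n$-folds, with $a,b$ bounded, and let $\bar Z\subset\PP^a$ be their images.
Put $B=\cO(1,1)$.
If $B^n=O(d)$ and $c_2(N_{\bar Z})B^{n-2}\gtrsim d^2$ on a model of $Z$, then $Z$ lies on a bounded variety of dimension at most $n+2$.
\end{corollary}

\begin{proof}
Let $E$ be the normal bundle of $Z$ in the Segre embedding, and choose $f_1,\dots,f_k$ there.
We have a surjection $N_Z\to N_{\bar Z}$ whose kernel is generically generated by the vector fields of $\PP^b$, and injections $N_Z\to E\to\bigoplus\cO(\delta_iB)$.
By Lemma~\ref{lem:chern}, $d^2\lesssim\delta_{k-1}\delta_kd$.
Hence $\delta_1,\dots,\delta_{k-2}$ are bounded, and we take the component of $f_1=\dots=f_{k-2}=0$ through $Z$.
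\end{proof}

\subsection{Threefolds not of general type}

We put $A=c_1(N)=K_X+7H$ and $g=AH^2$.
Recall that $N(-1)$ is globally generated, that $c_3(N)=d^2$, and that the double point class $(d+2)H-A$ is nef \cite{BM}.
Moreover, the curve class
\begin{equation}\label{eq:Gamma}
 \Gamma=dH^2-c_2(N)+AH-H^2
\end{equation}
is nonnegative on every surface $D\subset X$.
Indeed, the cone over $X$ with a general vertex has degree $d$ and normal bundle $N/\cO(1)$ along $D$, so Lemma~\ref{lem:chern}(2) applies.

\begin{proposition}\label{prop:jet}
If $X$ is not of general type, then $d^2\le7c_2(N)H$ and $A^3\le21g^2/d$.
\end{proposition}

\begin{proof}
Let $J=J^1(H)$, and let $\xi$ be the tautological class on the sixfold of rank one quotients of $J$.
By the sequence $0\to N^*(1)\to\cO_X^7\to J\to0$, the class $\xi$ is nef, $\xi^6=c_3(N(-1))$ and $\xi^5H=c_2(N(-1))H$.
The bundle $\Sym^m(J(-1))$ has a filtration with quotients $\Sym^j\Omega_X^1$.
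If $\xi-H$ were big, one of these would contain $\cO_X(H)$.
But a projective manifold is of general type as soon as a tensor power of its cotangent bundle contains a big line bundle \cite[Theorem~7.11]{CP}.
Hence $\xi^6\le6\xi^5H$ by (V2), and
\[
 d^2=\sum_{i=0}^3c_i(N(-1))H^{3-i}\le7c_2(N(-1))H+c_1(N(-1))H^2+d\le7c_2(N)H .
\]
Since $A-7H$ is not big, (V2) and the Hodge index theorem give $A^3\le21A^2H\le21g^2/d$.
\end{proof}

\begin{proposition}\label{prop:balanced}
For a sequence of threefolds not of general type with $d\to\infty$, we have $g=O(d^{3/2})$, and the least degree of a fourfold containing $X$ tends to infinity.
Moreover, $2A^2H\ge3c_2(N)H$ for large $d$.
\end{proposition}

\begin{proof}
Choose $f_1,f_2,f_3$ by Lemma~\ref{lem:equations}.
Then $d^2\le7c_2(N)H\le21\delta_2\delta_3d$, so $\delta_1$ is bounded.
We claim that $\delta_2\gtrsim\delta_3$.

Suppose that $\delta_2=o(\delta_3)$.
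Let $W$ be the component of $f_1=f_2=0$ through $X$, of degree $w\le\delta_1\delta_2$, and let $Q=N_W|_X$.
By Lemma~\ref{lem:chern}(2) for a general surface in $|A|$,
\begin{equation}\label{eq:wg}
 d^2=(A-c_1(Q))\,c_2(Q)\le A\,c_2(Q)\le wg .
\end{equation}
In particular $g/d\gtrsim\delta_3$.
Put $A'=A-2(\delta_1+\delta_2)H$ and $g'=A'H^2=(1-o(1))g$.
The kernel $\ell$ of $N\to\cO(\delta_1)\oplus\cO(\delta_2)$ is a line bundle, and $\ell-A+(\delta_1+\delta_2)H$ is effective.
Let $\sigma$ be a Jacobian minor of $(f_1,f_2)$ which is nonzero on $X$.
Cramer's rule gives polynomial vector fields which kill $f_1,f_2$ and generate a subsheaf of $\ell$ containing $\sigma\ell$.
Hence, if a form of degree $l$ on $W$ vanishes to order $j$ along $X$, then $\sigma^j$ times its leading term is regular on $X$, and it yields a section of $lH-jA'$.
Summing over $j$ and letting $l\to\infty$, we obtain
\[
 w\le\frac{4d^2}{g'}\int_0^\infty\phi(x)\,dx,\qquad
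 \phi(x)=\frac1d\,v\Bigl(H-\frac{xd}{g'}A'\Bigr).
\]
By (V3), $\phi(x)\le(1-x)_+^3$.
Together with \eqref{eq:wg}, this forces $\phi\to(1-x)_+^3$ in $L^1$.

If $g\gtrsim d^2$, then $H-xdA'/g'$ is nef for $x$ in a fixed interval $[0,x_0]$.
There $\phi$ is a cubic polynomial, and its leading coefficient $-d^2A'^3/g'^3$ tends to $-1$.
However, $A'^3=O(\delta_2g^2/d)=o(g^3/d^2)$ by Proposition~\ref{prop:jet}.
If $g=o(d^2)$, then Proposition~\ref{prop:jet} and $c_2(N)A\le A^3$ give
\[
 \Gamma H\le(\tfrac67+o(1))d^2,\qquad \Gamma A'\ge(1-o(1))dg .
\]
Hence $\phi(x)=0$ for $x>\frac67+o(1)$.
Both cases are contradictory, and the claim follows.

Therefore $\delta_3=O(\sqrt d)$ and $g\le(\delta_1+\delta_2+\delta_3)d=O(d^{3/2})$.
If $X$ lay on a bounded fourfold, the proof of Lemma~\ref{lem:equations} would give two equations of bounded degree with independent differentials.
Together with one of the $f_i$, they would give $c_3(N)\lesssim\delta_3d$, which is false.
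Finally, a general hyperplane section has
\[
 K^2=A^2H-12g+36d,\qquad c_2=A^2H-c_2(N)H-6g+15d .
\]
Since $A^2H\ge c_2(N)H\ge d^2/7$, it has $K^2>9$ for large $d$, and so it is of general type.
The Bogomolov--Miyaoka--Yau inequality $K^2\le3c_2$ and $g\ge3d$ give the last assertion.
\end{proof}

\section{A volume inequality on surfaces}

Let $F$ be a globally generated bundle of rank $2$ on a smooth $n$-fold $Z$, and put $\Theta=c_1(F)$.
For $n\ge2$ we assume that $c_2(F)$ is numerically nonzero.

\subsection{The function $\Phi$}

Let $\PP(F)$ be the bundle of lines in $F$ and $\cO(-\xi)\subset F$ the tautological line.
The class $\zeta=\xi+\Theta$ is base point free, and $\xi\zeta=-c_2(F)$.
We define
\[
 \Phi_Z(L)=(n+2)\int_0^\infty v(L+t\xi)\,dt .
\]
If $n\ge2$, $B$ is nef and $L+t\xi$ is pseudoeffective, then intersecting with $\zeta^2B^{n-2}$ gives
\begin{equation}\label{eq:threshold}
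 t\,c_2(F)B^{n-2}\le L\Theta B^{n-2}.
\end{equation}
Thus $\Phi_Z$ is finite and continuous, and it is differentiable on the big cone.
It is also increasing, homogeneous of degree $n+2$, and unchanged on passing to a model.
For rational $L$ and divisible $l\to\infty$,
\begin{equation}\label{eq:count}
 \sum_{j\ge0}h^0(Z,\Sym^jF^*\otimes\cO(lL))\le(\Phi_Z(L)+o(1))\frac{l^{n+2}}{(n+2)!}.
\end{equation}
Since $\Sym^jF^*$ is a subbundle of a trivial bundle, $\Phi_Z(L)=0$ unless $L$ is big.

\begin{lemma}\label{lem:restriction}
For $L$ big and $D$ a prime divisor, $\partial_D\Phi_Z(L)\le(n+2)\sup\Phi_{D'}(P)$.
Here $D'$ runs over the models of $D$, and $P$ over the nef classes with $P\le L|_{D'}$ and $P^{n-1}\le v_D(L)$; an empty supremum is $0$.
\end{lemma}

\begin{proof}
By (V1), the derivative is $(n+2)(n+1)$ times the integral of the restricted volume of $L+t\xi$ along $\PP(F|_D)$.
Subtracting small ample classes, we may assume that $L$ is rational.
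Let $lP_l$ be the moving part of the restriction of $|lL|$ to a suitable model of $D$.
Every section of $\Sym^jF^*\otimes\cO(lL)$ vanishes along the base ideal of $|lL|$, so it restricts to a section of $lP_l+j\xi$.
By Fujita approximation, the restricted volume of $L+t\xi$ is at most the increasing limit of $v(P_{l!}+t\xi)$.
We conclude by monotone convergence.
\end{proof}

\begin{lemma}\label{lem:curve}
Let $Z$ be a surface, $L$ a big class, and $\Lambda\subset Z$ a smooth irreducible curve with $\Lambda^2\ge0$.
Suppose that the Harder--Narasimhan slopes $\mu_1\le\mu_2$ of $F|_\Lambda$ are positive.
Then, for $x\ge0$,
\[
 \Phi_Z(L)-\Phi_Z(L-x\Lambda)\le\frac{2(L\Lambda)^2}{\mu_1\mu_2}\bigl(v(L)-v(L-x\Lambda)\bigr).
\]
\end{lemma}

\begin{proof}
The slopes of $\Sym^jF^*|_\Lambda$ are $-a\mu_1-b\mu_2$ with $a+b=j$.
A semistable bundle of slope $\mu$ has at most $(\mu+1)_+$ sections per unit of rank.
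Hence, for a class $P$ of degree $\delta\ge0$,
\[
 \Phi_\Lambda(P)\le6\iint_{a,b\ge0}(\delta-a\mu_1-b\mu_2)_+\,da\,db=\frac{\delta^3}{\mu_1\mu_2}.
\]
Along the big part of the segment from $L$ to $L-x\Lambda$, we therefore have $\partial_\Lambda\Phi_Z\le4v_\Lambda^3/\mu_1\mu_2$, while $\partial_\Lambda v=2v_\Lambda$ and $v_\Lambda\le L\Lambda$.
\end{proof}

\subsection{The constant $5/3$}

\begin{theorem}\label{thm:surface}
Let $Z$ be a surface, and suppose that $c=c_2(F)>0$ and $\Theta^2\ge\frac32c$.
Then
\[
 \Phi_Z(L)\le\frac53\,\frac{v(L)^2}{c}.
\]
\end{theorem}

\begin{proof}
We may assume that $L$ is big and rational.
Let $u_0$ be the supremum of the $u$ for which $L-u\Theta$ is big.
The loci $\mathbf B_+(L-u\Theta)$, $u<u_0$, increase with $u$ and are negative definite, so their union $\Sigma$ consists of finitely many curves.
A very general section of $F$ has $c$ simple zeros, none on $\Sigma$.
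The corresponding member of $|\zeta|$ is the blow-up of $Z$ at these zeros, and on it $\xi=-E$ and $\zeta=\Theta-E$, where $E=\sum E_i$ is the exceptional divisor.
In particular, $\Theta-E$ is nef with square at least $c/2$.
Applying (V1) to this member of $|\zeta|$, we obtain
\begin{equation}\label{eq:double}
 \Phi_Z(L)\le12\int_0^{u_0}\!\!\int_0^\infty v(L-u\Theta-wE)\,dw\,du .
\end{equation}

Fix $u$, let $P$ be the positive part of $L-u\Theta$, and put
\[
 \eps=u_0-u,\qquad p=P^2/c,\qquad q=P\Theta/c,\qquad f(w)=v(P-wE)/c .
\]
The inner integral in \eqref{eq:double} is $c\int f$, since the negative part misses the zeros.
We will show that
\begin{equation}\label{eq:59}
 \int_0^\infty f(w)\,dw\le\tfrac59\,pq .
\end{equation}
As $dp/du=-2q$, the theorem then follows by integration in $u$.

The negative part of $L-u\Theta$ increases with $u$.
Hence $P-\eps\Theta$ is pseudoeffective and not big, and it follows that
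\begin{equation}\label{eq:pq}
 q\ge\tfrac32\eps,\qquad \tfrac32\eps^2\le p\le2\eps q-\tfrac32\eps^2 .
\end{equation}
Let $[0,w_0)$ be the interval where $f>0$.
The function $f$ has three properties.

(a) $f(w)=p-w^2$ for $w\le\eps$.
Indeed, the class $P-wE=(P-w\Theta)+w(\Theta-E)$ is nef: the first summand can be negative only on curves of $\Sigma$, and these miss $E$.

(b) $f(w)\le2(q-w)_+^2$. This is (V3) for the nef class $\Theta-E$.

(c) $f'$ is convex on $(0,w_0)$.
Let $N_w$ be the negative part of $P-wE$, whose coefficients are convex in $w$.
Since $f'(w)=-2w+2N_wE/c$, it suffices to show that no $E_i$ occurs in $N_w$.
The pairs consisting of a section of $F$ and one of its zeros form an irreducible variety.
Hence, for a very general section, all the $E_i$ have the same coefficient $a$ in $N_w$.
Then no $E_i$ occurs in $N_{w+a}=N_w-aE$ or in $N_0=0$, so none occurs in $N_w$ by convexity.

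By (c), for $0\le\tau\le w_0-\eps$, the function $f$ lies on $[\eps,\eps+\tau]$ below the quadratic polynomial with the same values at both ends and the same derivative at $\eps$.
Therefore
\begin{equation}\label{eq:hermite}
 \int_\eps^{\eps+\tau}f\le\psi(\tau)+\tfrac13\tau f(\eps+\tau),\qquad
 \psi(\tau)=\tfrac23(p-\eps^2)\tau-\tfrac13\eps\tau^2 .
\end{equation}
The function $\psi$ increases up to $\tau_1=(p-\eps^2)/\eps$, where it is maximal.
Put $\tau_0=q-\frac32\eps\ge0$.

If $\tau_0>\tau_1$, then $q>p/\eps$, and \eqref{eq:hermite} with $\tau=w_0-\eps$ gives
\[
 \int_0^\infty f\le p\eps-\frac{\eps^3}3+\psi(\tau_1)=\frac p3\Bigl(\eps+\frac p\eps\Bigr)\le\frac p3\Bigl(\frac23q+q\Bigr)=\frac59pq .
\]
If $\tau_0\le\tau_1$, then
\[
 \int_\eps^\infty f\le\psi(\tau_0)+\tfrac16\eps^2\tau_0+\tfrac1{12}\eps^3 .
\]
This follows from \eqref{eq:hermite} with $\tau=\tau_0$ and (b) when $w_0\ge\eps+\tau_0$, and from \eqref{eq:hermite} with $\tau=w_0-\eps$ otherwise.
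Adding the integral over $[0,\eps]$, we obtain
\[
 \int_0^\infty f\le\tfrac23pq-\eps\bigl(\tfrac14\eps^2+\tfrac12\eps\tau_0+\tfrac13\tau_0^2\bigr).
\]
By \eqref{eq:pq}, $\frac19pq\le\eps(\frac14\eps^2+\frac12\eps\tau_0+\frac29\tau_0^2)$, and \eqref{eq:59} follows.
\end{proof}

\section{A volume inequality on fibred threefolds}

Let $Y\to S$ be a morphism with connected fibres from a smooth threefold onto a smooth surface.
Let $F$ be a globally generated bundle of rank $2$ on $S$ with $c=c_2(F)>0$ and $\Theta^2\ge\frac32c$.
We write $\Phi=\Phi_Y$ and $z(L)=c_2(F)\cdot L$.
A prime divisor $D$ is called horizontal if it dominates $S$, that is, if $z(D)>0$.
For $L$ big, we put
\[
 p(L)=\inf_{D\text{ horizontal}}\frac{v_D(L)}{z(D)},\qquad
 \bar p(L)=\frac{v(L)}{3z(L)},
\]
and we call $L$ balanced if $p(L)\ge\frac78\bar p(L)$.

\begin{theorem}\label{thm:threefold}
There is an absolute constant $\eta>0$ with the following property.
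Let $H$ be a big, base point free and balanced divisor on $Y$.
Suppose that $T_Y(\kappa H)$ has a nonzero section $\partial$ tangent to the fibres, where $\kappa^2\bar p(H)\le\eta$.
Then
\[
 \Phi(H)\le0.9995\,\frac{v(H)^2}{z(H)} .
\]
\end{theorem}

We will maximize the function
\[
 \Psi(L)=\Phi(L)-0.999\,v(L)^2/z(L)
\]
over the balanced classes $L\le H$.
By Lemma~\ref{lem:restriction} and Theorem~\ref{thm:surface}, every horizontal $D$ satisfies
\begin{equation}\label{eq:slice}
 \partial_D\Phi(L)\le\frac{25}3\,\frac{v_D(L)^2}{z(D)} .
\end{equation}

\subsection{Balanced classes}

The next two lemmas allow us to assume that the maximum is attained in the interior of the set of balanced classes.

\begin{lemma}\label{lem:concave}
Let $L'\le L$ be big classes with $p(L)\ge q>0$ and $p(L')\ge q'>0$.
Then
\[
 v(L)-v(L')\ge\bigl(q+\sqrt{qq'}+q'\bigr)\,z(L-L').
\]
\end{lemma}

\begin{proof}
Adding a small ample class to $L$, we may assume that $L-L'=\sum a_iD_i$ is effective.
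By (V1), $v(L)-v(L')=3\sum a_i\int_0^1v_{D_i}(xL+(1-x)L')\,dx$, and each integrand is at least $(x\sqrt q+(1-x)\sqrt{q'})^2z(D_i)$.
\end{proof}

\begin{lemma}\label{lem:inward}
If $L$ is balanced and $\Psi(L)>0$, there is a class $L'\le L$ in the interior of the set of balanced classes such that $\Psi(L')\ge\Psi(L)$.
\end{lemma}

\begin{proof}
Rescale $L$ so that $\bar p(L)=1$.
We first show that $\bar p(L')\le1.14$ for every big $L'\le L$.
Otherwise $v-3.42z$ has a positive maximum on the compact set $\{0\le L''\le L\}$.
A maximizer $L''$ is big, and differentiation gives $p(L'')\ge1.14$.
Since $\frac78+\sqrt{\frac78\cdot1.14}+1.14>3$, Lemma~\ref{lem:concave} then gives $v(L)>3z(L)$, which is false.

Choose a fine subdivision $\frac78=q_0<\dots<q_m=1$ and put $L_0=L$.
Let $L_{i+1}$ maximize $\Phi-\frac{25}9q_{i+1}v$ on $\{0\le L''\le L_i\}$, with $z$ minimal among the maximizers.
Writing $\Delta_i$ for the decrease of a function from $L_i$ to $L_{i+1}$, we have
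\begin{equation}\label{eq:drop}
 \Delta_i\Phi\le\tfrac{25}9q_{i+1}\Delta_iv .
\end{equation}
Every $L_i$ is big, for otherwise $\Phi(L)\le\frac{25}9v(L)=\frac{25}{27}v(L)^2/z(L)$ and $\Psi(L)<0$.
Moreover $p(L_i)\ge q_i$.
Indeed, suppose that $i\ge1$ and $v_D(L_i)<q_iz(D)$.
Then, by \eqref{eq:slice}, subtracting a small multiple of $D$ does not decrease $\Phi-\frac{25}9q_iv$, while it decreases $z$.
Hence $\Delta_iv\ge3q_i\Delta_iz$ by Lemma~\ref{lem:concave}.

Put $L'=L_m$ and $r=v(L')/z(L')\le3.42$.
Since $v(L)/z(L)=3$, we have
\[
 \frac{v(L)^2}{z(L)}-\frac{v(L')^2}{z(L')}
 =\sum_i\bigl((3+r)\Delta_iv-3r\Delta_iz\bigr)
 \ge\sum_i\Bigl(6.42-\frac{3.42}{q_i}\Bigr)\Delta_iv .
\]
The inequality $0.999(6.42-3.42/q)>\frac{25}9q$ holds at $q=\frac78$ and $q=1$, and hence in between by concavity.
For a fine subdivision, \eqref{eq:drop} therefore gives $\Psi(L')\ge\Psi(L)$.

Finally, $p(L')\ge1\ge\bar p(L')/1.14>\frac78\bar p(L')$, so it remains to see that $p$ is continuous at $L'$.
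Write $L'=P+E$ with $P$ ample and $E$ effective.
Then $v_D(L')\ge P^2D$ except for the finitely many components of $E$.
By the continuity of the positive product, $v_D(L'')/v_D(L')\to1$ uniformly in the horizontal divisor $D$ as $L''\to L'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:threefold}}

Suppose that $\Psi(H)>0.0005\,v(H)^2/z(H)$.

\vspace{1mm}
\noindent{\bf Step 1. A maximizer.}
Integrating \eqref{eq:slice} for a general $D\in|H|$, we obtain $\Phi(L)\le\frac{25}9v(L)v(H)/z(H)$ for all $L\le H$.
Hence every big $L\le H$ with $\Psi(L)\ge\Psi(H)$ has $v(L)\ge0.00018\,v(H)$.
Thus $\Psi$ attains a maximum on the balanced classes $L\le H$.
By Lemma~\ref{lem:inward}, we may choose a maximizer $L$ in the interior of the set of balanced classes.
We write $\bar p=\bar p(L)$.
By (V2), and by testing $p(L)$ on a general member of $|H|$,
\begin{equation}\label{eq:size}
 H\le20000\,L,\qquad \bar p\le\tfrac{24}7\,\bar p(H).
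\end{equation}
For a horizontal $D$, put $y_D=v_D(L)/(\bar p\,z(D))\ge\frac78$.
Maximality gives $\partial_D\Psi(L)\ge0$, that is,
\begin{equation}\label{eq:critical}
 \frac{\partial_D\Phi(L)}{5\bar p^2z(D)}\ge1.7982\,(2y_D-1).
\end{equation}
By \eqref{eq:slice}, the left-hand side is at most $\frac53y_D^2$.
The polynomial $\frac53y^2-1.7982(2y-1)$ is negative at $y=\frac78$ and at $y=1.37$.
Hence $p(L)\ge1.37\,\bar p$.

\vspace{1mm}
\noindent{\bf Step 2. A movable curve class.}
Let $\mathcal C$ be the set of pairs $(\beta,x)$, with $\beta$ pseudoeffective and $x>0$, such that $z(\beta)=0$ and $p(\beta+P)\ge x^2$ for every ample class $P$.
By (V1), it is a convex cone, closed in $\{x>0\}$.
Let $b$ be a nef class with $b^2>0$ on a model of $S$.
Pull it back to a model of $Y$, and push it forward to a class $\beta$ on $Y$.
The pull-back of $\beta$ exceeds that of $b$ by an effective exceptional divisor, so $(\beta,\sqrt{b^2/c})\in\mathcal C$.

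If $(\beta,x)\in\mathcal C$ and $L-\beta$ is big, Lemma~\ref{lem:concave} for $L'=\beta+P$ with $P\to0$ gives $3\bar p\ge1.37\bar p+x\sqrt{1.37\bar p}+x^2$.
Therefore
\begin{equation}\label{eq:x}
 x^2\le0.672\,\bar p .
\end{equation}
Among these pairs, choose one which maximizes $\log x+\eps\log v(L-\beta)$, where $\eps=10^{-4}$.
Put $\gamma=\langle(L-\beta)^2\rangle$.
Differentiation gives $x'/x\le3\eps\,\beta'\gamma/v(L-\beta)$ for all $(\beta',x')\in\mathcal C$, with equality for $(\beta,x)$.
Since $(L-\beta)\gamma=v(L-\beta)$, this reads
\begin{equation}\label{eq:support}
 \beta'\gamma\ge\theta x',\qquad \theta=\frac{L\gamma}{(1+3\eps)x}.
\end{equation}
In particular $\Theta\gamma\ge\theta\sqrt{3/2}$.

\vspace{1mm}
\noindent{\bf Step 3. The slopes of $F$.}
Let $F\to\cO_Y(M)$ be a map on $Y$ which is surjective in codimension one, and put $\mu_1=\min\{M\gamma,\frac12\Theta\gamma\}$ and $\mu_2=\Theta\gamma-\mu_1$.
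We claim that, if $\eta$ is small enough, then $\mu_1>0$ and
\begin{equation}\label{eq:slopes}
 \frac{(L\gamma)^2}{\mu_1\mu_2}\le1.794\,\bar p .
\end{equation}
By \eqref{eq:x}, we have $\frac83(L\gamma)^2/\theta^2\le1.7931\,\bar p$.
It thus suffices to show that $\mu_1\mu_2\ge(1-10^{-4})\frac38\theta^2$.
This is clear if $\mu_1=\mu_2$, so we assume $\mu_1<\mu_2$ and use the Grauert--M\"ulich argument.

If $a_1,a_2$ are the images of a local frame of $F$ on $S$, then $a_1\partial a_2-a_2\partial a_1$ defines a global section of $\cO_Y(2M+\kappa H-\Theta)$.
If it is nonzero, then $\mu_2-\mu_1\le\kappa H\gamma$.
By \eqref{eq:size} and \eqref{eq:x}, this is at most an absolute constant times $\theta\sqrt\eta$.
Since $\mu_1+\mu_2\ge\theta\sqrt{3/2}$, the claim follows.

If the section is zero, then $a_1/a_2$ is constant on the general fibre.
So $M$ comes from a quotient line bundle $M'$ of $F$ on a model of $S$.
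It is nef, and $\Theta M'=c+M'^2\ge c$.
For $a\ge b>0$, the nef class $(a-b)M'+b\Theta$ has square at least $2(a-b)bc+\frac32b^2c\ge\frac32abc$.
By \eqref{eq:support}, $a\mu_1+b\mu_2\ge\theta\sqrt{3ab/2}$.
Letting $a\to\infty$ shows that $\mu_1>0$, and the choice $(a,b)=(\mu_2,\mu_1)$ gives $\mu_1\mu_2\ge\frac38\theta^2$.

\vspace{1mm}
\noindent{\bf Step 4. Passage to a curve.}
Choose Fujita approximations of $L-\beta$: these are ample rational classes $P_j\le L-\beta$ on models $Y_j$, such that $P_j^3\to v(L-\beta)$ and the push-forward of $P_j^2$ tends to $\gamma$.
If $F$ is not $P_j$-semistable, its destabilizing quotient becomes a nef line bundle $M_j'$ on a further model.
Let $M_j$ be its push-forward to $Y$.
By (V2), all $P_j$ with $j$ large dominate a fixed ample class $P$ on $Y$.
Then $M_jP^2\le M_j'P_j^2\le\Theta P_j^2$, so the classes $M_j$ form a bounded set.

The divisor $E_j=M_j-M_j'$ is effective and exceptional over $Y$, and it is a difference of nef classes dominated by a fixed class.
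Hence (V2) gives, for small $t>0$ and uniformly in $j$,
\[
 v(L-\beta)\ge v(P_j+tE_j)\ge P_j^3+3tP_j^2E_j-O(t^2).
\]
It follows that $P_j^2E_j\to0$, and so $M_j'P_j^2=M_j\gamma+o(1)$.
Thus, for large $j$, the Harder--Narasimhan slopes of $F$ with respect to $P_j^2$ satisfy \eqref{eq:slopes} with $P_j^2$ in place of $\gamma$ and $1.795$ in place of $1.794$.
The same is true if $F$ is $P_j$-semistable.

Fix such a $j$, and let $D'$ be a general member of $|mP_j|$ for large divisible $m$.
By the Mehta--Ramanathan theorem \cite{MR}, the Harder--Narasimhan filtration of $F$ restricts to that of $F|_\Lambda$ for a general curve $\Lambda\subset D'$ cut out by $|mP_j|$.
Hence the slopes of $F|_\Lambda$ are positive and satisfy
\[
 (L\Lambda)^2\le1.795\,\bar p\,\mu_1\mu_2 .
\]

\vspace{1mm}
\noindent{\bf Step 5. The contradiction.}
Let $D\subset Y$ be the image of $D'$. It is horizontal, and $y_D>1$ by Step~1.
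Let $P$ be a nef class on a model $D''$ of $D'$ with $P\le L|_{D''}$ and $P^2\le v_D(L)$.
We choose $\Lambda$ away from the points blown up.
If $P^2>\bar p\,z(D)$, we subtract a multiple of $\Lambda$ from $P$ until the volume is $\bar p\,z(D)$.
In all cases, Lemma~\ref{lem:curve} and Theorem~\ref{thm:surface} give
\[
 \frac{\Phi_{D''}(P)}{\bar p^2z(D)}\le\frac53+3.59\,(y_D-1).
\]
By Lemma~\ref{lem:restriction}, this bounds the left-hand side of \eqref{eq:critical}.
But the right-hand side of \eqref{eq:critical} is $1.7982+3.5964(y_D-1)$, which is larger. \qed

\section{Covering families and boundedness}

We now suppose that Theorem~\ref{thm:main} fails for a sequence with $d\to\infty$, and verify the hypotheses of Theorem~\ref{thm:threefold}.
These threefolds are not of general type, so Propositions~\ref{prop:jet} and~\ref{prop:balanced} apply.

\subsection{The family of curves}

We may assume that the covering curves have a fixed degree $e$.
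Embed the Chow variety of curves of degree $e$ in $\PP^6$ into a projective space $\PP^r$ by Chow forms, and let $h$ be the hyperplane class.
Choose an irreducible surface $S_0\subset\PP^r$ which parametrizes a family covering $X$, whose general member $C$ is integral with $K_X\cdot C\le0$.
Then $A\cdot C\le7e$.
Let $X^+\subset\PP^6\times S_0$ be the irreducible total space of the family.

\begin{lemma}\label{lem:family}
For large $d$, the map $X^+\to X$ is birational, and $(H+h)^3=O(d)$ on $X^+$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the normalization of a curve through a very general point of $X^+$.
Put $a=H\Lambda$ and $b=h\Lambda$, and suppose that $b>0$.
We first prove that
\begin{equation}\label{eq:height}
 b\lesssim(A\Lambda)/\sqrt d .
\end{equation}
Let $G\to\Lambda$ be the minimal resolution of the normalization of the pulled-back family.
It has a section, again denoted by $\Lambda$, and $H^2=b$ on $G$.
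Let $f$ be the class of a fibre.
A general projection maps $G$ birationally onto a surface of class $eH+bf$ in $\Lambda\times\PP^2$, with the same normalization and minimal resolution.
By adjunction, $K_{G/\Lambda}$ is $(e-3)H+bf$ minus an effective divisor not containing the section.
Hence $-\Lambda^2\le b'$, where $b'=ea+b$.

The class $P=\Lambda+b'f$ is then nef, with $P^2\ge b'$ and $PH\le2eb'$.
By (V2), $H\le4eP$, and so $AH\le4e(A\Lambda+7eb')$ on $G$.
On the other hand, (V2) shows that $A\ge\lambda H$ on a general hyperplane section of $X$, where $\lambda=A^2H/2g\gtrsim\sqrt d$.
The image of $G$ passes through a very general point, so it moves and cuts a nef class on that section.
Hence $AH\ge\lambda b$ on $G$.
Since $a\le A\Lambda$, this proves \eqref{eq:height}.

Suppose that two members $C\ne C'$ pass through a very general point $x\in X$.
Take for $\Lambda$ a component of the preimage of $C'$ through $(x,C)$, so that $A\Lambda\le7a$ and $b>0$.
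A general point of $C'$ has at least $a/e$ isolated preimages in $G$.
Thus $b\ge a/e$, contrary to \eqref{eq:height}.
Hence $X^+\to X$ is birational.

Next, \eqref{eq:height} for a general curve section gives $hH^2\lesssim g/\sqrt d=O(d)$.
The bound for $(H+h)^3$ follows from (V3).
\end{proof}

\subsection{A bounded fivefold}

By Corollary~\ref{cor:hull}, $X^+$ lies on a bounded irreducible variety $V^+$ of dimension at most $5$.
By Proposition~\ref{prop:balanced}, it lies on no bounded variety of smaller dimension.
Hence $V^+$ is a fivefold contained in the universal cycle over the Chow variety.
For the same reason, it maps generically finitely onto a hypersurface $V\subset\PP^6$, of degree $s$ say, which is smooth at the general point of $X$.
The locus where $V^+\to\PP^r$ has positive-dimensional fibres is bounded and contains $X^+$, so it is all of $V^+$.
Thus the image of $V^+$ in $\PP^r$ is a fourfold.

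We project this fourfold generically onto $\PP^4$, so that $S_0$ maps birationally onto a surface $\bar S$.
We choose a bounded resolution $\tV$ of $V^+$, with morphisms
\[
 \nu:\tV\to\PP^6,\qquad \pi:\tV\to\PP^4,
\]
and replace $X^+$ by its strict transform.
Then $X^+$ lies in no bounded divisor of $\tV$, and $\bar S$ lies in no bounded hypersurface of $\PP^4$.
In particular, $\pi$ is smooth over the general point of $\bar S$, and $X^+$ is a component of $\pi^{-1}(\bar S)$.

Choose a bounded, sufficiently ample divisor $B$ on $\tV$ together with maps
\[
 \nu^*T_{\PP^6}\to T_{\tV}(B),\qquad \pi^*T_{\PP^4}\to T_{\tV}(B).
\]
We require them to be a left inverse of $d\nu$ and a right inverse of $d\pi$, up to multiplication by nonzero sections of $\cO(B)$.
Since $H$ is big, there is a bounded $\kappa$ such that $\kappa H-B$ is effective and $T_{\tV}(\kappa H)$ has a nonzero section $\partial$ tangent to the fibres of $\pi$.
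Let $\Delta$ be a bounded divisor containing the zeros of $\partial$ and a member of $|\kappa H-B|$.

Let $S$ be a model of $\bar S$ carrying $F=N_{\bar S}$.
Let $Y$ be the functorial resolution of the closure of the graph of $X^+\dashrightarrow S$ in $\tV\times S$.
Local vector fields lift to functorial resolutions \cite[3.9]{Ko}, so $\partial$ gives a nonzero section of $T_Y(\kappa H)$ tangent to the fibres of $Y\to S$.
On $Y$ we have $B\le\kappa H$, hence $B^3=O(d)$ and $AB^2=O(d^{3/2})$.

The two inverses and the equation of $V$ induce generically injective maps
\[
 F\to N(B),\qquad N\to F(B)\oplus\cO(sH).
\]
Therefore $\Theta\le A+3B$ and $A\le\Theta+2B+sH$.
By Lemma~\ref{lem:chern},
\begin{equation}\label{eq:compare}
 c_2(F)L=c_2(N)L+O(d^{3/2})
\end{equation}
for every bounded ample class $L$ on $\tV$, and hence for every bounded class.
The same lemma gives $d^2\le s\,c_2(F(B))H$.
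Writing $z=z(H)=e\,c_2(F)$ and using Proposition~\ref{prop:jet}, we obtain
\begin{equation}\label{eq:dz}
 d^2\le(1+o(1))\,sz,\qquad d^2\le(7+o(1))\,z .
\end{equation}

On $S$ we have $h^2=O(d)$ and $\Theta h=O(d^{3/2})$.
By Proposition~\ref{prop:balanced}, $\Theta^2\ge\frac32c_2(F)-O(d^{3/2})$.
Moreover $\Theta^2\ge c_2(F)\gtrsim d^2$, and $h^2\gtrsim d$ by Lemma~\ref{lem:chern}(2), so that $\Theta h\gtrsim d^{3/2}$.
Twisting $F$ by $ah$ increases $\Theta^2-\frac32c_2(F)$ by $\frac52(a\Theta h+a^2h^2)$.
We replace $F$ by such a twist, with $a\ge0$ bounded, so that $\Theta^2\ge\frac32c_2(F)$.
All the estimates of this paragraph, as well as \eqref{eq:compare} and \eqref{eq:dz}, remain valid.

\begin{lemma}\label{lem:filtration}
Let $(W,Z)$ be either $(\tV,X^+)$, or a bounded resolution $W$ of a bounded prime divisor of $\tV$ together with an irreducible surface $Z\subset W$ mapping onto $\bar S$.
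Let $B_W$ be a bounded ample class, and $L$ a rational class such that $kB_W-L$ is nef for a bounded $k$.
Then, on a model of $Z$,
\[
 \operatorname{vol}_W(L)\le\Phi_Z(L+\tau B_W),\qquad \tau=O(d^{-1/2}).
\]
If $H$ is big on $W$, then $\operatorname{vol}_W(H)\le(1+o(1))\Phi_Z(H)$.
\end{lemma}

\begin{proof}
In both cases $Z$ lies in no bounded divisor of $W$, and its normal bundle is generically that of $\bar S$.
With $n=\dim Z$, we have $\Theta B_W^{n-1}=O(d^{3/2})$ and $c_2(F)B_W^{n-2}\gtrsim d^2$ on $Z$.
In the second case, this holds because $h$ is big on $W$ and $Z\to\bar S$ has bounded degree.

Replacing $B_W$ by a bounded multiple, we may assume that $H^1(W,\cO(B_W))=0$, and that there is a nonzero section $\sigma$ of $\cO(B_W)$ such that $\sigma u$ lifts to $T_W(B_W)$ for every vector field $u$ on $\PP^4$.
By the vanishing of $H^1$, each lift is the symbol of a first order differential operator $\mathcal L\to\mathcal L(B_W)$, for any line bundle $\mathcal L$.
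Apply $j$ such operators to a section of $lL$ vanishing to order $j$ along $Z$, and restrict to $Z$.
Since the fields $u$ generate $N_{\bar S}$, we see that $\sigma^j$ times the leading term is a regular section of $\Sym^jN_{\bar S}^*\otimes\cO(lL+jB_W)$.

Enlarge $B_W$ to absorb the twist by $ah$.
Then the $j$th graded piece of $H^0(W,lL)$, for the filtration by order of vanishing, embeds in $H^0(\Sym^jF^*\otimes\cO(lL+jB_W))$.
By \eqref{eq:threshold}, it is zero unless $j\le\tau l$, where $\tau=O(d^{-1/2})$.
Now apply \eqref{eq:count}.
If $H$ is big, then $B_W\le k'H$ on $Z$ for a bounded $k'$, which gives the last assertion.
\end{proof}

\subsection{Horizontal divisors}

\begin{proposition}\label{prop:horizontal}
For large $d$, the class $H$ is balanced on $Y$.
\end{proposition}

\begin{proof}
Suppose that there are horizontal divisors $D$ with
\begin{equation}\label{eq:bad}
 H^2D<\frac78\cdot\frac d{3z}\,z(D).
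\end{equation}
The map $Y\to X^+$ is an isomorphism over the general point of $\bar S$, so we may regard $D$ as a surface in $\tV$.

\vspace{1mm}
\noindent{\bf Step 1.} \emph{The surface $D$ lies in a bounded prime divisor $W_0\subset\tV$.}
We may assume that $D\not\subset\Delta$, so that $0<B^2D\le\kappa^2H^2D$.
The field $\partial$ is generically transversal to $D$, so it gives a nonzero section of $\cO_D(D+\kappa H)$ on $Y$.
Hence $D^2H\ge-\kappa H^2D$, and $v_D(H-xD)\le(1+\kappa x)^2H^2D$ by (V3).
The class $H-x_0D$ is not big for $x_0=z/z(D)$.
Therefore
\[
 d\le3x_0(1+\kappa x_0)^2H^2D<\tfrac78(1+\kappa x_0)^2d .
\]
Thus $x_0\gtrsim1$, and $B^2D=O(d)$ by \eqref{eq:bad}.
Corollary~\ref{cor:hull}, applied to the embedding of $D$ given by $\pi$ and $B$, proves the assertion.

Let $W$ be a bounded resolution of $W_0$, to which $D$ lifts.
By Lemma~\ref{lem:filtration} and Theorem~\ref{thm:surface}, the classes $L$ of that lemma satisfy
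\begin{equation}\label{eq:W}
 \operatorname{vol}_W(L)\lesssim\operatorname{vol}_D(L+o(1)B_W)^2/d^2 .
\end{equation}

\vspace{1mm}
\noindent{\bf Step 2.} \emph{The image $\nu(W_0)$ is a fourfold.}
Suppose first that it has dimension at most $2$.
Since $X$ is smooth, the push-forward of the divisor $W_0|_Y$ to $X$ is either zero or the bounded surface $\nu(W_0)$ with multiplicity one.
By \eqref{eq:Gamma} and the nefness of $(d+2)H-A$, we get $c_2(N)W_0=O(d)$.
But $c_2(F)W_0\ge z(D)\gtrsim d^2$, contrary to \eqref{eq:compare}.

Suppose next that it is a threefold.
We may assume that $W$ maps to a bounded resolution $T$ of this threefold.
For $L=H+\eps B_W$, the inequality \eqref{eq:W} gives $\eps\lesssim(H^2D/d+\eps)^2$.
Choosing $\eps$ small, we see that $H^2D\gtrsim d$.
Hence $D$ maps birationally onto a divisor $\bar D\subset X$, and therefore also onto a divisor $D_T\subset T$.

Since $D\le W_0|_Y$, we have $H^2\bar D=O(d)$ and $AH\bar D=O(d^{3/2})$.
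By adjunction and the Hodge index theorem on a hyperplane section of $X$, a general hyperplane section of $\bar D$ has arithmetic genus $O(d^{3/2})$.
The corresponding curve on $D_T$ maps birationally onto it, so its arithmetic genus is no larger.
Adjunction on $T$ now gives $D_T^2H\lesssim d^{3/2}$.

Let $B_T$ be a bounded, sufficiently ample class on $T$, and put $\alpha=(K_T+D_T+3B_T)/d$.
The system $|K_T+D_T+3B_T|$ has no fixed component, because $\omega_{D_T}(3B_T)$ has a nonzero section and this lifts by Kodaira vanishing.
Since $\alpha B_T^2\gtrsim1$, its moving part shows that $\operatorname{vol}_W(\alpha+\eps B_W)\gtrsim\eps^3$.
As $D_T$ is cut out by forms of degree $O(d)$, the class $kB_T-\alpha$ is nef for a bounded $k$, so \eqref{eq:W} applies.
On the other hand $\alpha HD\lesssim\sqrt d$, and so (V3) gives $\operatorname{vol}_D(\alpha+2\eps B_W)\lesssim\eps^2d$ for large $d$.
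Hence $\eps^3\lesssim\eps^4$ with a constant independent of $\eps$, which is absurd.

\vspace{1mm}
\noindent{\bf Step 3.} \emph{Conclusion.}
Let $w=\deg\nu(W_0)$.
Since $X\not\subset\nu(W_0)$, some cone of degree $w$ contains $\nu(W_0)$ but not $X$.
Hence $D\le wH$ and $z(D)\le wz$.
By Step~2, Lemma~\ref{lem:filtration} and Theorem~\ref{thm:surface},
\[
 \frac{z(D)}z\le w\le\operatorname{vol}_W(H)\le\Bigl(\frac53+o(1)\Bigr)\frac{(H^2D)^2}{z(D)} .
\]
Using \eqref{eq:dz}, we obtain
\[
 \frac{3z}d\cdot\frac{H^2D}{z(D)}\ge3\sqrt{\frac3{35}}-o(1)=0.878\ldots-o(1),
\]
contrary to \eqref{eq:bad}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:dz}, $\kappa^2\bar p(H)=\kappa^2d/3z\to0$.
In view of Proposition~\ref{prop:horizontal}, Theorem~\ref{thm:threefold} applies to $Y\to S$ for large $d$.
Together with Lemma~\ref{lem:filtration} and \eqref{eq:dz}, it gives
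\[
 s\le\operatorname{vol}_{\tV}(H)\le(1+o(1))\Phi_Y(H)
 \le(0.9995+o(1))\frac{d^2}z\le(0.9995+o(1))\,s ,
\]
a contradiction.
Hence the degree is bounded, and smooth subvarieties of bounded degree form finitely many families.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If $K_X+\eps H$ is not big, then $K_X+\frac\eps2H$ is not pseudoeffective.
By \cite{BDPP}, it is negative on the members $\Lambda$ of a covering family of curves.
By the Miyaoka--Mori theorem \cite{MM}, a general point of $X$ then lies on a rational curve $C$ with
\[
 H\cdot C\le\frac{6\,H\cdot\Lambda}{-K_X\cdot\Lambda}\le\frac{12}\eps .
\]
Such a curve is free, so $K_X\cdot C<0$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{thebibliography}{ELMNP}

\bibitem[AT]{AT} M.~Aprodu and M.~Toma, Boundedness for some rationally connected threefolds in $\PP^6$, arXiv:1407.6540.

\bibitem[BM]{BM} D.~Bayer and D.~Mumford, What can be computed in algebraic geometry?, in \emph{Computational Algebraic Geometry and Commutative Algebra}, Cambridge Univ. Press, 1993, 1--48.

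\bibitem[Bo]{Bo} J.-B.~Bost, Algebraic leaves of algebraic foliations over number fields, Publ. Math. IH\'ES 93 (2001), 161--221.

\bibitem[BDPP]{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u aun and T.~Peternell, The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension, J. Algebraic Geom. 22 (2013), 201--248.

\bibitem[BFJ]{BFJ} S.~Boucksom, C.~Favre and M.~Jonsson, Differentiability of volumes of divisors and a problem of Teissier, J. Algebraic Geom. 18 (2009), 279--308.

\bibitem[BOSS]{BOSS} R.~Braun, G.~Ottaviani, M.~Schneider and F.-O.~Schreyer, Boundedness for nongeneral-type $3$-folds in $\PP^5$, in \emph{Complex Analysis and Geometry}, Plenum, 1993, 311--338.

\bibitem[CP]{CP} F.~Campana and M.~P\u aun, Foliations with positive slopes and birational stability of orbifold cotangent bundles, Publ. Math. IH\'ES 129 (2019), 1--49.

\bibitem[ELMNP]{ELMNP} L.~Ein, R.~Lazarsfeld, M.~Musta\c t\u a, M.~Nakamaye and M.~Popa, Restricted volumes and base loci of linear series, Amer. J. Math. 131 (2009), 607--651.

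\bibitem[EP]{EP} G.~Ellingsrud and C.~Peskine, Sur les surfaces lisses de $\PP_4$, Invent. Math. 95 (1989), 1--11.

\bibitem[Ha]{Ha} R.~Hartshorne, Cohomological dimension of algebraic varieties, Ann. of Math. 88 (1968), 403--450.

\bibitem[IT]{IT} P.~Ionescu and M.~Toma, Boundedness for some special families of embedded manifolds, in \emph{Classification of Algebraic Varieties}, Contemp. Math. 162, Amer. Math. Soc., 1994.

\bibitem[Ka]{Ka} A.~Kanazawa, Chern bounds and tangent geometry of polarized Calabi--Yau threefolds, arXiv:2609.17513.

\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Lectures on Resolution of Singularities}, Princeton Univ. Press, 2007.

\bibitem[Laz]{Laz} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry I, II}, Springer, 2004.

\bibitem[MR]{MR} V.~B.~Mehta and A.~Ramanathan, Semistable sheaves on projective varieties and their restriction to curves, Math. Ann. 258 (1982), 213--224.

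\bibitem[MM]{MM} Y.~Miyaoka and S.~Mori, A numerical criterion for uniruledness, Ann. of Math. 124 (1986), 65--69.

\bibitem[Sa]{Sa} P.~Sabatino, Boundedness for threefolds in $\PP^6$ containing a smooth ruled surface as hyperplane section, Rev. Mat. Complut. 18 (2005), no.~2.

\bibitem[Sch]{Sch} M.~Schneider, Boundedness of low-codimensional submanifolds of projective space, Internat. J. Math. 3 (1992), 397--399.

\bibitem[W]{W} M.~N.~Walsh, The polynomial method over varieties, Invent. Math. 222 (2020), 469--512.

\end{thebibliography}

\end{document}
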